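\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{\overline{k}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Brnr}{\Br_{\mathrm{nr}}}

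\begin{document}

\title[Brauer groups of symmetric products]{Unramified Brauer groups of
symmetric products via roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth, projective, geometrically integral variety over a number
field, with torsion-free geometric Picard group. Liang, Liu and Zhang showed
that $X$ and its symmetric products have the same unramified Brauer group
modulo constants. We give a short proof, based on the Hochschild--Serre
spectral sequence with coefficients in the roots of unity. The argument also
determines the cokernel of the comparison homomorphism over every field of
characteristic $0$. An example shows that this cokernel can be nonzero even
when the geometric Picard group is $\bZ$.
\end{abstract}

\maketitle

\section{Introduction}

The Brauer group enters the arithmetic of a projective variety $X$ over a
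number field $k$ through the pairing
\[
X(\mathbf{A}_k)\times\Br(X)\longrightarrow\bQ/\bZ,\qquad
\bigl((x_v)_v,b\bigr)\longmapsto\sum_v\operatorname{inv}_v b(x_v)
\]
of Manin \cite{Man71}, which vanishes on rational points and extends to
$0$-cycles. An effective $0$-cycle of degree $n$ is also a rational point of
the symmetric product $\Sym^n_X=X^n/S_n$. It is thus subject to two
obstructions, one given by $\Br(X)$ and the other by the unramified Brauer
group $\Brnr(\Sym^n_X)$.

Yongqi Liang, Xingyu Liu and Hui Zhang defined a homomorphism $\lambda$ from
the first group to the second. They proved in \cite[Theorem~A]{LLZ26} that it
is bijective modulo constants when $\Pic(X_{\kb})$ is torsion-free. Francesca
Balestrieri \cite{Bal26} has since applied their theorem to the local-global
principle for $0$-cycles.

The proof in \cite{LLZ26} identifies the generic fiber of
$\Sym^n_{X\times\bP^1}\to\bP^n$ with a Weil restriction. It compares Brauer
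groups under regular field extensions and under Weil restrictions, treating
the algebraic and transcendental parts in turn, and checks that these
comparisons are compatible with $\lambda$. It also needs a lemma of Sheng Chen
and Ziyang Zhang on split fibers and a stable birational equivalence due to
J\'anos Koll\'ar.

Without any hypothesis on the Picard group, Yang Cao and Lin Zhou showed in
\cite[Theorem~1.6]{CZ26} that, over an algebraically closed field, the Brauer
group of a resolution of $\Sym^n_X$ is generated by the image of $\Br(X)$ and
by classes coming from the fundamental group. Their paper draws on the
Dold--Thom theorem, on a blow-up of the diagonals and on symmetric products of
curves. Both approaches pass through auxiliary varieties, which suggests the
following.

\begin{question*}
Can $\Brnr(\Sym^n_X)$ be computed directly from the action of $S_n$ on $X^n$?
\end{question*}

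Our main result is such a computation. Let $\mu$ be the sheaf of all roots of
unity, and put
\[
N(X)=\ker\bigl(\HH^3(k,\mu)\to\HH^3(X,\mu)\bigr).
\]

\begin{thmA}[Theorem~\ref{thm:main}]
Let $X$ be a smooth, projective, geometrically integral variety over a field
$k$ of characteristic $0$, with $\Pic(X_{\kb})$ torsion-free. Suppose that $k$
is a number field, or more generally that $N(X)=0$. Then
\[
\lambda\colon\Br(X)/\Br(k)\longrightarrow\Brnr(\Sym^n_X)/\Br(k)
\]
is an isomorphism for every $n\geq1$.
\end{thmA}

The proof lifts Brauer classes to $\HH^2(-,\mu)$. The hypothesis on the Picard
group says that $\HH^1(X_{\kb},\mu)=0$, so a whole row of the
Hochschild--Serre spectral sequence vanishes. Hence, up to the image of
$\lambda$, every unramified class comes from the cohomology of the group
$\operatorname{Gal}(\kb/k)\times S_n$. An unramified class of this kind is
constant because $\bA^n/S_n\simeq\bA^n$. None of the intermediate results of
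\cite{LLZ26} or \cite{CZ26} listed above is needed.

With one further step, the argument applies to every field of characteristic
$0$.

\begin{thmB}[Theorem~\ref{thm:cokernel}]
If the condition $N(X)=0$ is dropped from Theorem~A, there is an exact
sequence
\[
0\to\Br(X)/\Br(k)\xrightarrow{\ \lambda\ }\Brnr(\Sym^n_X)/\Br(k)\to
N(X)[n]\to0 .
\]
\end{thmB}

In \cite[Theorem~4.5]{LLZ26}, the bijectivity of $\lambda$ is stated over any
field of characteristic $0$, provided that
$\epsilon_X\colon\Br_1(X)/\Br(k)\to\HH^1(k,\Pic(X_{\kb}))$ is bijective. The
proof given there also uses the exactness of the complex \cite[(2.2)]{LLZ26}.
These two conditions together are equivalent to $N(X)=0$
(Remark~\ref{rem:hypothesis}), the hypothesis of Theorem~A. The first
condition alone is not enough.

\begin{thmC}[Theorem~\ref{thm:example}]
Over $k=\bC((t_1))((t_2))((t_3))((s))$ there is a smooth, projective,
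geometrically integral surface $X$ with $\Pic(X_{\kb})=\bZ$ such that
$\epsilon_X$ is bijective and $\lambda$ is not surjective for any even $n$.
\end{thmC}

So \cite[Theorem~4.5]{LLZ26} is false as literally stated, and Theorem~B gives
the exact condition for its conclusion to hold. The statement over number
fields is not affected.

Several of the ideas used here have precedents. Spectral sequences of quotient
maps are a standard tool for Brauer groups of quotients by finite groups; see
Andrew Kresch and Yuri Tschinkel \cite{KT24}, and Roberto Fringuelli and
Roberto Pirisi \cite[Section~3.3]{FP18} for symmetric products of curves. Cao
and Zhou also work with the coefficients $\mu$, the K\"unneth formula, edge
maps and the identity \eqref{eq:sum}. Proposition~\ref{prop:constant} adapts
the argument by which Jean-Pierre Serre \cite[Section~33]{Ser03} shows that
unramified cohomological invariants of $S_n$ are constant. It takes the place
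of the computation of residues over $\bP^n$ in \cite{LLZ26}. The use of a fixed
point in Lemma~\ref{lem:fiber} is familiar from the theory of versal actions
\cite{DR15}.

\subsection*{Organization of the paper}

Section~\ref{sec:notation} collects the standard facts that we use, and
Section~\ref{sec:powers} computes the cohomology of $X^n$ in low degrees.

Section~\ref{sec:sym} recalls the definition of $\lambda$ and proves
Theorem~A.

Theorems~B and~C are proved in Section~\ref{sec:general}, which is not needed
for Theorem~A.

\section{Notation and Preliminaries}\label{sec:notation}

Throughout, $k$ is a field of characteristic $0$ with algebraic closure $\kb$
and absolute Galois group $\Gamma_k$. Varieties are quasi-projective, and the
cohomology of schemes is \'etale cohomology. A class on a variety $Z$ is
\emph{constant} if it comes from $\Spec k$, and $\Br(Z)/\Br(k)$ is the quotient
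by the constant classes. The pull-back of a class $a$ to $Z_{\kb}$ is written
$\overline a$.

Let $Z$ be a smooth integral variety. We use the following facts from
\cite[Chapters~1, 3 and~6]{CTS21}.
\begin{itemize}
\item The group $\Br(Z)$ is the subgroup of $\Br(k(Z))$ defined by the
vanishing of the residues at all points of codimension $1$. Residues commute
with extensions of discretely valued fields of ramification index $1$.
\item The group $\Brnr(Z)=\Brnr(k(Z)/k)$ equals $\Br(Y)$ for any smooth
projective compactification $Y$ of $Z$. Restriction and corestriction preserve
unramified classes.
\item We have $\Br(\bA^n_k)=\Br(k)$.
\end{itemize}
Since $\Br(Z)$ is torsion, the Kummer sequences give in the limit an exact
sequence
\begin{equation}\label{eq:kummer}
0\to\Pic(Z)\otimes\bQ/\bZ\to\HH^2(Z,\mu)\to\Br(Z)\to0 .
\end{equation}
We write $[a]\in\Br(Z)$ for the image of $a\in\HH^2(Z,\mu)$.

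\begin{lemma}\label{lem:HS}
Let a finite group $G$ act freely on a geometrically integral variety $Z$ with
$\HH^1(Z_{\kb},\mu)=0$. Then there is an exact sequence
\begin{multline*}
\HH^2(\Gamma_k\times G,\mu)\to\HH^2(Z/G,\mu)\to
\HH^2(Z_{\kb},\mu)^{\Gamma_k\times G}\\
\xrightarrow{\ \partial\ }\HH^3(\Gamma_k\times G,\mu)\to\HH^3(Z/G,\mu).
\end{multline*}
\end{lemma}

\begin{proof}
In the Hochschild--Serre spectral sequence of the Galois cover
$Z_{\kb}\to Z/G$ \cite[III.2.20--21]{Mil80}, all terms $E_2^{p,1}$ vanish.
Take $\partial=d_3^{0,2}$.
\end{proof}

For $G=1$ we write $\partial_Z$ for $\partial$; its image is $N(Z)$. By
restriction and corestriction, $N(Z)=0$ if $Z$ has a $0$-cycle of degree $1$.
Also $N(Z)=0$ if $k$ is a number field, since then
$\HH^3(k,\mu)=\HH^3(k,\Gm)=0$ \cite[Section~11.4]{Tat67}.

\section{Powers of varieties with torsion-free geometric Picard groups}
\label{sec:powers}

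From here to the end of Section~\ref{sec:cokernel}, $X$ is a smooth,
projective, geometrically integral variety over $k$ with $\Pic(X_{\kb})$
torsion-free. We assume $\dim X\geq1$, as there is nothing to prove for a
point. The Kummer sequence gives
$\HH^1(X_{\kb},\mu)=\Pic(X_{\kb})_{\mathrm{tors}}=0$. Let $\pr_i$ be the
$i$-th projection of $X^n$.

\begin{lemma}\label{lem:kunneth}
Let $U\subset X^n$ be an open subset whose complement has codimension at least
$2$.
\begin{enumerate}[(a)]
\item We have $\HH^1(U_{\kb},\mu)=0$, and
$\sum_i\pr_i^*\colon\HH^2(X_{\kb},\mu)^{\oplus n}\to\HH^2(U_{\kb},\mu)$ is
bijective.
\item Every element of $\Pic(U)\otimes\bQ/\bZ$ has the form
$\sum_i\pr_i^*\ell_i$ with $\ell_i\in\Pic(X)\otimes\bQ/\bZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing a closed subset of codimension at least $2$ changes neither $\Pic$
nor $\HH^q(-,\mu)$ for $q\leq2$ \cite[VI.9.1]{Mil80}. So we may assume
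$U=X^n$.

(a) Let $g\colon X^n_{\kb}\to X^{n-1}_{\kb}$ forget the last factor. By proper
base change, $R^qg_*\mu$ is the constant sheaf $\HH^q(X_{\kb},\mu)$, which is
zero for $q=1$. As $g$ has a section, the Leray spectral sequence gives
$\HH^1(X^n_{\kb},\mu)=\HH^1(X^{n-1}_{\kb},\mu)$ and an exact sequence
\[
0\to\HH^2(X^{n-1}_{\kb},\mu)\to\HH^2(X^n_{\kb},\mu)\to\HH^2(X_{\kb},\mu).
\]
The last arrow is restriction to a fiber, and it is split by $\pr_n^*$. We
conclude by induction on $n$.

(b) The Picard variety of $X$ has no torsion, so it is zero and
$\HH^1(X,\mathcal O_X)=0$. Hence
$\Pic(X^n_{\kb})=\bigoplus_i\pr_i^*\Pic(X_{\kb})$
\cite[Exercise~III.12.6]{Har77}. Tensoring with $\bQ$ and taking
$\Gamma_k$-invariants gives
$\Pic(X^n)\otimes\bQ=\bigoplus_i\pr_i^*\Pic(X)\otimes\bQ$, and this group maps
onto $\Pic(X^n)\otimes\bQ/\bZ$.
\end{proof}

\section{The unramified Brauer group of a symmetric product}\label{sec:sym}

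Let $U\subset X^n$ be the open subset of $n$-tuples of distinct points. The
quotient $V=U/S_n$ is a smooth dense open subset of $\Sym^n_X$, and
$\pi\colon U\to V$ is an $S_n$-torsor. Let $Y$ be a smooth projective
compactification of $V$, so that
\[
\Brnr(\Sym^n_X)=\Br(Y)\subset\Br(V).
\]

\subsection{The comparison homomorphism}

Let $W$ be the quotient of $U$ by the stabilizer of $1$ in $S_n$. It comes with
a morphism $p\colon W\to X$, induced by $\pr_1$, and a finite \'etale morphism
$u\colon W\to V$ of degree $n$. As in \cite[Section~4.1]{LLZ26}, put
\[
\lambda=u_*p^*\colon\Br(X)\longrightarrow\Brnr(\Sym^n_X).
\]
The corestriction $u_*$ is induced by the norm, which preserves $\mu$. So the
same formula defines $\lambda\colon\HH^2(X,\mu)\to\HH^2(V,\mu)$, with
$[\lambda b]=\lambda[b]$. The scheme $W\times_VU$ is a disjoint union of $n$
copies of $U$, and $p$ induces $\pr_i$ on the $i$-th copy. Since norms commute
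with base change, we get
\begin{equation}\label{eq:sum}
\pi^*\lambda=\sum_{i=1}^n\pr_i^* .
\end{equation}

\subsection{Classes coming from the symmetric group}

\begin{lemma}\label{lem:fiber}
Let $F/k$ be a field extension with $X(F)\neq\varnothing$, and let $K=F((t))$.
Every $S_n$-torsor over $K$ is isomorphic to the fiber of $\pi$ at some point
of $V(K)$.
\end{lemma}

\begin{proof}
Such a torsor is the complement of the diagonals in $(\Spec E)^n$, for an
\'etale $K$-algebra $E$ of degree $n$. It suffices to embed $\Spec E$ in
$X_K$, for then the torsor maps equivariantly to $U$. Write $E=K[\theta]$.
After multiplying $\theta$ by a power of $t$, we may assume that it is
topologically nilpotent. Let $s_1,\dots,s_d$ be local parameters at an
$F$-point $x$ of $X_F$. The homomorphism
\[
\mathcal O_{X_F,x}\subset F[[s_1,\dots,s_d]]\longrightarrow E,\qquad
s_1\mapsto\theta,\quad s_2,\dots,s_d\mapsto0,
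\]
defines a morphism $\Spec E\to X_K$. It is an embedding because $\theta$
generates $E$.
\end{proof}

Let $c\in\HH^2(\Gamma_k\times S_n,\mu)$. If $P$ is an $S_n$-torsor over a
noetherian $k$-scheme $T$, then $P_{\kb}\to T$ is Galois with group
$\Gamma_k\times S_n$. The edge map of this cover sends $c$ to a class in
$\HH^2(T,\mu)$, whose image in $\Br(T)$ we denote by $c(P)$. The formation of
$c(P)$ commutes with pull-back of torsors.

\begin{proposition}\label{prop:constant}
If $c(U)\in\Br(V)$ lies in $\Br(Y)$, then it is constant.
\end{proposition}

\begin{proof}
Let $Q\subset\bA^n_k$ be the complement of the diagonals. It is an
$S_n$-torsor over an open subset of $B=\bA^n_k/S_n\simeq\bA^n_k$. A nonconstant
rational function on $X$ induces an equivariant rational map
$U\dashrightarrow Q$, so at the generic point of $V$ the class $c(U)$ is a
pull-back of $c(Q)$. As $\Br(B)=\Br(k)$, it suffices to show that the residue
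of $c(Q)$ vanishes at every point of codimension $1$ of $B$.

Fix such a point, with residue field $\kappa$, and let
$r\in\HH^1(\kappa,\bQ/\bZ)$ be the residue. The completion of $k(B)$ at this
point is $k$-isomorphic to $\kappa((t))$. Let $F$ be the function field of
$X_\kappa$, and let $K=F((t))\supset\kappa((t))$. By Lemma~\ref{lem:fiber}, the
pull-back of $Q$ to $K$ is the fiber of $\pi$ at some $z\in V(K)$. Thus
\[
c(Q)_K=z^*c(U)\quad\text{in }\Br(K).
\]
Since $Y$ is proper, $z$ extends to an $F[[t]]$-point of $Y$. So the right-hand
side comes from $\Br(F[[t]])$ and has residue zero. Hence $r$ dies in
$\HH^1(F,\bQ/\bZ)$. But $\kappa$ is algebraically closed in $F$, because $X$ is
geometrically integral. Therefore $r=0$.
\end{proof}

\subsection{Bijectivity of the comparison homomorphism}

\begin{theorem}\label{thm:main}
The homomorphism $\lambda\colon\Br(X)/\Br(k)\to\Brnr(\Sym^n_X)/\Br(k)$ is
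injective. It is bijective if $N(X)=0$, in particular if $k$ is a number
field.
\end{theorem}

\begin{proof}
If $\dim X=1$, then $X$ is a conic, and both $X$ and $\Sym^n_X$ are
Severi--Brauer varieties. For such a variety $Z$, the group
$\Pic(Z)\otimes\bQ/\bZ$ maps onto $\HH^2(Z_{\kb},\mu)=\bQ/\bZ$. So
\eqref{eq:kummer} and Lemma~\ref{lem:HS} give $\Br(Z)/\Br(k)=0$ and $N(Z)=0$.
We may therefore assume $\dim X\geq2$, so that Lemma~\ref{lem:kunneth} applies
to $U$.

\emph{Injectivity.} Let $b\in\HH^2(X,\mu)$ be such that $\lambda[b]$ is
constant. By \eqref{eq:sum}, \eqref{eq:kummer} and Lemma~\ref{lem:kunneth}(b),
there are $\ell_i\in\Pic(X)\otimes\bQ/\bZ$ such that
$\sum_i\pr_i^*(b-\ell_i)\in\HH^2(U,\mu)$ is constant. This class dies over
$\kb$, hence so does $b-\ell_1$ by Lemma~\ref{lem:kunneth}(a). By
Lemma~\ref{lem:HS} for $X$, the class $b-\ell_1$ is constant, and so is
$[b]=[b-\ell_1]$.

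\emph{Surjectivity.} Let $\alpha\in\Br(Y)$, and choose $a\in\HH^2(V,\mu)$ with
$[a]=\alpha$. The class $\pi^*\overline a$ is invariant under
$\Gamma_k\times S_n$, and $S_n$ permutes the summands in
Lemma~\ref{lem:kunneth}(a). Hence
\begin{equation}\label{eq:beta}
\pi^*\overline a=\sum_{i=1}^n\pr_i^*\beta\qquad
\text{for a unique }\beta\in\HH^2(X_{\kb},\mu)^{\Gamma_k}.
\end{equation}
As $N(X)=0$, we have $\partial_X\beta=0$, so $\beta=\overline b$ for some
$b\in\HH^2(X,\mu)$. By \eqref{eq:sum}, the class $a-\lambda b$ dies on
$U_{\kb}$. By Lemma~\ref{lem:HS} for the action of $S_n$ on $U$, it comes from
some $c\in\HH^2(\Gamma_k\times S_n,\mu)$. Then $c(U)=\alpha-\lambda[b]$ lies in
$\Br(Y)$, so it is constant by Proposition~\ref{prop:constant}.
\end{proof}

\section{General base fields}\label{sec:general}

\subsection{The cokernel of the comparison homomorphism}\label{sec:cokernel}

\begin{theorem}\label{thm:cokernel}
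The cokernel of $\lambda\colon\Br(X)/\Br(k)\to\Brnr(\Sym^n_X)/\Br(k)$ is
isomorphic to the $n$-torsion subgroup $N(X)[n]$ of $N(X)$.
\end{theorem}

\begin{proof}
We saw that all these groups vanish for a conic, so assume $\dim X\geq2$. For
$\alpha\in\Br(Y)$, choose $a$ and $\beta$ as in \eqref{eq:beta} and put
$\delta(\alpha)=\partial_X\beta\in N(X)$. By Lemma~\ref{lem:kunneth}, another
choice of $a$ changes $\beta$ by a class coming from $\Pic(X)\otimes\bQ/\bZ$,
which is killed by $\partial_X$. So $\delta$ is a well-defined homomorphism.

It kills the constant classes, and it kills the image of $\lambda$ by
\eqref{eq:sum}. These generate its kernel, because the proof of surjectivity
in Theorem~\ref{thm:main} used the hypothesis only to obtain
$\partial_X\beta=0$. By functoriality of $\partial$, we also have
\[
n\,\delta(\alpha)=\sum_i\partial_U(\pr_i^*\beta)
=\partial_U(\pi^*\overline a)=0 .
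\]

It remains to show that $\delta$ maps onto $N(X)[n]$. Let
$\beta\in\HH^2(X_{\kb},\mu)^{\Gamma_k}$ satisfy $n\,\partial_X\beta=0$. The
embedding $(p,u)\colon W\to X\times V$ defines a morphism from $V$ to the
Hilbert scheme of $n$ points of $X$, which is projective. By resolution of
singularities, we may choose $Y$ so that this morphism extends to $Y$. Then $p$
and $u$ extend to morphisms $X\leftarrow W'\to Y$, the second being finite and
flat of degree $n$. Pull-back to $W'$ followed by the norm is a morphism
\[
\lambda\colon R\Gamma(X_{\kb},\mu)\longrightarrow R\Gamma(Y_{\kb},\mu)
\]
in the derived category of discrete $\Gamma_k$-modules, and it is
multiplication by $n$ on $\HH^0$. It induces a morphism between the
Hochschild--Serre spectral sequences of $X$ and $Y$. Thus
$d_2(\lambda\beta)=\lambda(d_2\beta)=0$, and $d_3(\lambda\beta)$ is the class
of $n\,\partial_X\beta=0$. So $\lambda\beta=\overline a$ for some
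$a\in\HH^2(Y,\mu)$. By \eqref{eq:sum} over $\kb$, we have
$\delta([a])=\partial_X\beta$.
\end{proof}

\begin{remark}\label{rem:hypothesis}
We have $\HH^3(k,\mu)=\HH^3(k,\Gm)$, and the kernel of
$\HH^3(X,\mu)\to\HH^3(X,\Gm)$ is $\Br(X)\otimes\bQ/\bZ=0$. So $N(X)$ is also
the kernel of $\HH^3(k,\Gm)\to\HH^3(X,\Gm)$. It vanishes if and only if both
$d_2^{1,1}$ and $d_3^{0,2}$ vanish in the Hochschild--Serre spectral sequence
for $\Gm$. The first condition says that $\epsilon_X$ is bijective. The second
says that the complex
\[
\Br(X)\to\Br(X_{\kb})^{\Gamma_k}\to\HH^2(k,\Pic(X_{\kb})),
\]
and with it \cite[(2.2)]{LLZ26}, is exact.
\end{remark}

\subsection{A surface with nonzero cokernel}

We use the classical Noether--Lefschetz theorem \cite{Del73} in the following
case: if the coefficients of four quadrics in $\bP^6$ are algebraically
independent over $\bQ$, then their intersection is a smooth surface whose
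geometric Picard group is $\bZ$, generated by $\mathcal O(1)$.

\begin{theorem}\label{thm:example}
Let $k_0=\bC((t_1))((t_2))((t_3))$ and $k=k_0((s))$. There is a smooth complete
intersection $X\subset\bP^6_k$ of four quadrics with $\Pic(X_{\kb})=\bZ$ and
$N(X)[2]\neq0$. For this surface $\epsilon_X$ is bijective, and $\lambda$ is
not surjective modulo constants for any even $n$.
\end{theorem}

\begin{proof}
We start from the usual construction of a Campedelli surface. Let
$G=(\bZ/2)^3$ act on the coordinates $x_1,\dots,x_7$ of $\bP^6_{\bC}$ through
its seven nontrivial characters $\chi_1,\dots,\chi_7$. Define
$S\subset\bP^6_{\bC}$ by
\[
\sum_{j=1}^7j^{\,i}x_j^2=0\qquad(0\leq i\leq3).
\]
All $4\times4$ minors of the matrix $(j^{\,i})$ are nonzero, so every point of
$S$ has at least five nonzero coordinates. Hence $S$ is a smooth surface by the
Jacobian criterion. The action of $G$ on $S$ is free, since the eigenspaces of
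a nontrivial element are spanned by three and by four coordinate vectors. Being
a complete intersection, $S$ is simply connected. Identify $\mu$ with
$\bQ/\bZ$. Poincar\'e duality gives
\begin{equation}\label{eq:H3}
\HH^3(S/G,\mu)\simeq\HH_1\bigl((S/G)(\bC),\bQ/\bZ\bigr)=G\otimes\bQ/\bZ=0 .
\end{equation}

View $G$ as the Galois group of $k_1=k_0(\sqrt{t_1},\sqrt{t_2},\sqrt{t_3})$
over $k_0$. Let $\gamma\in\HH^3(G,\mu)$ be the image of the cup product of the
three coordinate characters $G\to\bZ/2$, and let $\gamma_0\in\HH^3(k_0,\mu)$ be
its inflation. We have $\Gamma_{k_0}=\widehat{\bZ}^3$, and
$\HH^3(\widehat{\bZ}^3,M)=M$ functorially in the torsion module $M$ with
trivial action. The cup product generates $\HH^3(\widehat{\bZ}^3,\bZ/2)$, so
$\gamma_0$ has order $2$.

Put $X_0=(S\times_{\bC}\Spec k_1)/G$. It is defined in $\bP^6_{k_0}$ by the four
forms $q_i=\sum_jj^{\,i}m_jy_j^2$, where $m_j$ is the squarefree monomial in
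$t_1,t_2,t_3$ on whose square root $G$ acts through $\chi_j$. The $G$-torsor
$S\times_{\bC}\Spec k_1\to X_0$ is a pull-back both of $\Spec k_1\to\Spec k_0$
and of $S\to S/G$. So the image of $\gamma_0$ in $\HH^3(X_0,\mu)$ comes from
$\HH^3(S/G,\mu)$, and it is zero by \eqref{eq:H3}.

We now deform $X_0$ to make its Picard group cyclic. Choose complex quadratic
forms $r_0,\dots,r_3$ whose coefficients are algebraically independent over
$\bQ$. Let $\mathcal X\subset\bP^6_{k_0[[s]]}$ be defined by the forms
$q_i+sr_i$, and let $X$ be its generic fiber. The coefficients of these forms
are again algebraically independent over $\bQ$, so $X$ is a smooth surface with
$\Pic(X_{\kb})=\bZ$. Proper base change \cite[VI.2.7]{Mil80} gives
$\HH^3(\mathcal X,\mu)=\HH^3(X_0,\mu)$. Thus $\gamma_0$ dies on $\mathcal X$,
hence on $X$. It still has order $2$ in $\HH^3(k,\mu)$, because
$\Gamma_k\to\Gamma_{k_0}$ has a section. Therefore $N(X)[2]\neq0$.

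The homomorphism $\epsilon_X$ is always injective, and here its target
$\HH^1(k,\bZ)$ is zero, so it is bijective. The last assertion follows from
Theorem~\ref{thm:cokernel}.
\end{proof}

\end{document}
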